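# Cohomology of tensor products of stable bundles over surfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

In this paper we compute the cohomology of the tensor product of two stable vector bundles of large discriminant on an arbitrary smooth projective surface over $\mathbb C$. The bound on the discriminants will not depend on the ranks.

Call a sheaf *nonspecial* if at most one of its cohomology groups is nonzero. Hirschowitz proved that on a curve of genus at least two, the tensor product of two general bundles of any ranks and degrees is nonspecial ([Hi], [RT, Theorem 1.2]). On a surface, computing the cohomology of $V\otimes W$ for general stable sheaves $V$ and $W$ is known as the *generic higher rank interpolation problem*. It is posed for the plane in [CHK, Problem 1.1] and for K3 surfaces in [CNY, Problem 1.12], and its answer decides which theta divisors exist on moduli spaces of sheaves.

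When $W$ is a line bundle, this is the weak Brill–Noether problem. It was solved on $\mathbb P^2$ by Göttsche and Hirschowitz [GH], and asymptotically in fixed rank on any surface by Coskun and Huizenga [CH]; see [CHN] for a survey. The case of an ideal sheaf of points in the plane was studied by Huizenga [Hu]. For two bundles of higher rank, the strongest result we know is that of Coskun, Huizenga and Kopper [CHK]. They compute the cohomology on $\mathbb P^2$, provided one Chern character is sufficiently divisible in terms of the other. Under this proviso the product is nonspecial when both discriminants are at least $3$, and the constant $3$ is sharp [CHK, Corollary 1.5]. Their method uses resolutions by exceptional bundles, which are not available on an arbitrary surface.

Let $X$ be a smooth projective surface with an ample divisor $H$. A *type* $v=(r,I,d)$ consists of a rank $r\ge1$, a determinant $I\in\operatorname{Pic}X$ and a second Chern class $d$. Its slope and discriminant are
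$$\nu(v)=\frac{c_1(I)}r\in N^1(X)_{\mathbb R},\qquad \Delta(v)=\frac1r\Bigl(d-\frac{r-1}{2r}I^2\Bigr).$$
Let $M(v)$ be the moduli space of $H$-semistable sheaves of type $v$. Our main theorem is the following.

**Theorem 0.1.** *Let $\mathcal K\subset N^1(X)_{\mathbb R}$ be a closed convex cone whose nonzero elements are ample. There is a constant $N$, depending only on $(X,H,\mathcal K)$, for which the following holds.*

1. *For every type $v$ with $\Delta(v)\ge N$, the space $M(v)$ has a generically smooth component $M^0(v)$ of the expected dimension. Its general member is $\mu$-stable, and is locally free if the rank is at least two.*
2. *These components can be chosen so that, whenever $v$ and $w$ have ranks $r\ge2$ and $s\ge1$ and*
$$\Delta(v)\ge N,\qquad\Delta(w)\ge N,\qquad \nu(v)+\nu(w)\in\mathcal K,$$
*the general pair $(V,W)\in M^0(v)\times M^0(w)$ satisfies*
$$h^0(V\otimes W)=\max(\chi,0),\qquad h^1(V\otimes W)=\max(-\chi,0),\qquad h^2(V\otimes W)=0,$$
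*where $\chi=\chi(V\otimes W)$.*

In particular, when $\chi=0$ the theta function defined by a general $W$ does not vanish identically on $M^0(v)$. Serre duality lets us treat negative slopes as well.

**Theorem 0.2.** *With $N$ as above, let $v$ and $w$ be types of rank at least two and discriminant at least $N$, with $\nu(v)+\nu(w)\in\mathcal K\cup(-\mathcal K)$. Then there are $\mu$-stable unobstructed vector bundles $V$ and $W$ of types $v$ and $w$ such that $V\otimes W$ is nonspecial. If $M(v)$ and $M(w)$ are irreducible, the general pair has this property.*

The space $M(v)$ is generically smooth [GL], [OG] and irreducible [OG] once $\Delta(v)$ is large in terms of $(X,H)$ and the rank. In that range $M^0(v)=M(v)$. Below that range we make no claim about other components. On some surfaces irreducibility is known in all ranks, and we obtain the following.

**Theorem 0.3.** *If $X$ has Picard number one, Theorem 0.2 holds with no condition on the slopes. If $X$ is $\mathbb P^2$ or a K3 surface of Picard number one, there is an $N$ such that the tensor product of two general stable bundles of ranks at least two and discriminants at least $N$ is always nonspecial.*

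Thus even on $\mathbb P^2$ the divisibility hypothesis of [CHK] is removed for large discriminants. We do not compute $N$. Some condition on the slope is necessary when the Picard number is larger (Remark 3.4).

Let us outline the proof. Suppose that $W$ has the larger discriminant. We specialize $V$ to a subsheaf of finite colength in a stable sheaf $V_0$ of bounded discriminant, and $W$ to such a subsheaf in a sum of line bundles. We must then show that certain conditions imposed at points are independent. The difficulty is that $\chi(V_0)/r$ is a fraction with arbitrary denominator. If the points are placed on one curve at a time, each curve leaves a rounding error, and the number of curves needed is unbounded.

We first prove that general points impose independent conditions on twists of $V_0$, apart from a bounded number of points (Theorem 2.4). For this we degenerate $X$ to the union of $X$ and a ruled surface $S$ over a curve $C$, as in [GL, §2], and move almost all sections and points onto $S$. Their direct image on $C$ is a vector bundle $P$. Using spectral curves [BNR], we show that $P$ can be taken general. Hirschowitz's theorem on $C$ then handles all the rounding at once.

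Next we let the remaining points approach a curve, in the manner of the differential Horace method [AH]. In the limit they define parabolic structures, and a parabolic form of Hirschowitz's theorem gives the exact result.

Section 1 contains the statements on curves and ruled surfaces. In §2 we construct $M^0(v)$ and carry out the degeneration. Theorems 0.1–0.3 are proved in §3.

### Conventions and preliminaries

We write $\rho$ for the Picard number of $X$ and $E|_x$ for the fibre of a sheaf $E$ at $x$. The subscript $0$ on $\operatorname{Ext}^i$ or $\mathcal End$ denotes the traceless part. A line bundle and its numerical class are denoted by the same letter. We use that $h^0$ is bounded on the line bundles whose classes lie in a bounded set.

We tensor torsion free sheaves only when their singular sets are disjoint. The product is then flat in families, so semicontinuity applies. For ranks $r$ and $s$, and with $D=\nu(V)+\nu(W)$, we have
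$$\frac{\chi(V\otimes W)}{rs}=\chi(\mathcal O_X)+\tfrac12D\cdot(D-K_X)-\Delta(V)-\Delta(W).\tag{0.1}$$

A *modification* of $V$ of colength $n$ is a subsheaf $V'\subset V$ such that $V/V'$ has length $n$ and is supported where $V$ is locally free. It is *simple* if the support consists of $n$ distinct points. It raises $c_2$ by $n$ and does not change $H^2$. We need three standard facts.

- **(F1)** The modifications of colength $n$ of a given torsion free sheaf on a smooth surface form an irreducible variety, in which the simple ones are dense ([EL], [HL, Theorem 6.A.1]; see also the proof of [GL, Lemma 3.2]).
- **(F2)** The stack $\mathfrak T(v)$ of torsion free sheaves of type $v$ is smooth at $V$ if $\operatorname{Ext}^2(V,V)_0=0$. Its first order deformations are given by $\operatorname{Ext}^1(V,V)_0$ [HL, §4.5].
- **(F3)** On a curve of genus at least two, the bundles of given rank and degree, or of given rank and determinant, form a smooth irreducible stack whose general member is stable.

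## 1. Vector bundles on curves and on a ruled surface

This section proves the two statements to which everything else will be reduced. Throughout, $C$ is a smooth projective curve of genus $g\ge2$.

Fix distinct points $x_1,\dots,x_k\in C$, where $k\ge0$. A *parabolic bundle* is a vector bundle $E$ with a subspace $E_i\subset E|_{x_i}$ for each $i$. The parabolic bundles with given rank, degree and $\dim E_i$ form a smooth irreducible stack. Let $\mathcal H(E,F)\subset\mathcal Hom(E,F)$ be the sheaf of maps sending each $E_i$ into $F_i$.

**Theorem 1.1.** *For a general pair of parabolic bundles $E$, $F$ with any given invariants, $\mathcal H(E,F)$ is nonspecial.*

For $k=0$ this is Hirschowitz's theorem. Our proof adapts the argument of [Hi], [RT] and [Sc]. Related arguments with flags appear in [Be].

*Proof.* Subbundles and quotient bundles inherit parabolic structures by intersection and image. Two subspaces of a vector space have a common adapted basis, so every subbundle is locally a parabolic direct summand. Hence $\mathcal H(E,F)\to\mathcal H(A,F/B)$ is surjective for any subbundles $A\subset E$ and $B\subset F$.

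Take a smooth irreducible variety, smooth over the stack of pairs, on which $h^0(\mathcal H(E,F))$ is constant. If this constant is zero we are done. Otherwise the homomorphisms $\varphi:E\to F$ form a vector bundle over the variety. On a dense open subset of its total space, $A=\ker\varphi$ and the saturation $B$ of $\operatorname{im}\varphi$ vary in families of parabolic subbundles with constant invariants. Fix $(E,F,\varphi)$ in this subset with $\varphi\ne0$, and put $Q=F/B$. Then:

- (a) $\varphi$ extends to every first order deformation of $(E,F)$.
- (b) For every first order deformation of $(E,F,\varphi)$, both $A$ and $B$ extend as parabolic subbundles. The extension of $\varphi$ kills the first and maps into the second.

First order deformations of the triple are classified by $\mathbb H^1$ of the complex
$$\mathcal C^0=\mathcal H(E,E)\oplus\mathcal H(F,F)\longrightarrow\mathcal C^1=\mathcal H(E,F),\qquad(e,f)\mapsto f\varphi-\varphi e.$$
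Its cokernel $\mathcal G$ surjects onto $\mathcal H(A,Q)$ with torsion kernel. By (a), the map $H^1(\mathcal C^0)\to H^1(\mathcal C^1)$ is zero. Since $H^1$ is right exact on a curve,
$$H^1(\mathcal H(E,F))\cong H^1(\mathcal G)\cong H^1(\mathcal H(A,Q)).\tag{1.1}$$
We may therefore assume that $A$ and $Q$ are nonzero.

Both maps in $\mathbb H^1(\mathcal C^\bullet)\to H^0(\mathcal G)\to H^0(\mathcal H(A,Q))$ are surjective. Their composite sends a deformation, written locally as $\varphi+\varepsilon\psi$, to the map $A\to Q$ induced by $\psi$. By (b) this map is zero. Thus
$$H^0(\mathcal H(A,Q))=0.\tag{1.2}$$

By (a) and (b), $A$ extends to every first order deformation of $E$. So the surjection $H^1(\mathcal H(E,E))\to H^1(\mathcal H(A,E/A))$ is zero, and its target vanishes. Likewise $H^1(\mathcal H(B,Q))=0$. The map $\varphi$ embeds $\mathcal H(A,E/A)$ in $\mathcal H(A,B)$ with torsion cokernel, so $H^1(\mathcal H(A,B))=0$ too.

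Let $a_i=\dim A_i/\operatorname{rk}A$, and define $b_i$ and $q_i$ similarly. Riemann–Roch gives
$$f(A,B):=\frac{\chi(\mathcal H(A,B))}{\operatorname{rk}A\cdot\operatorname{rk}B}=\mu(B)-\mu(A)+1-g-\sum_ia_i(1-b_i).$$
We have just shown that $f(A,B)\ge0$ and $f(B,Q)\ge0$. Expanding,
$$f(A,Q)=f(A,B)+f(B,Q)+(g-1)+\sum_i\bigl(b_i(1-a_i)(1-q_i)+(1-b_i)a_iq_i\bigr)\ge0 .$$
Together with (1.2), this gives $H^1(\mathcal H(A,Q))=0$. The theorem follows from (1.1). ∎

For parabolic bundles $A$ and $B$, put
$$(A\otimes B)^{\rm par}=\ker\Bigl(A\otimes B\to\bigoplus_i\,(A|_{x_i}/A_i)\otimes(B|_{x_i}/B_i)\Bigr).$$
This equals $\mathcal H(A^\vee,B)$, where $A^\vee$ carries the subspaces $A_i^\perp$.

**Corollary 1.2.** *Let $E$ and $F$ be parabolic bundles of ranks $r$ and $s$, whose underlying bundles satisfy $\mu-\mu_{\min}\le e_0$. Let $a\ge(2g+k+e_0)r$ and $b\ge(2g+k+e_0)s$ be integers. Then there are subsheaves $A\subset E$ and $B\subset F$ of colengths $a$ and $b$ such that:*

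- *the supports of $E/A$ and $F/B$ are disjoint from each other and from the $x_i$;*
- *with the induced parabolic structures, $(A\otimes B)^{\rm par}$ is nonspecial.*

*Proof.* By Theorem 1.1, choose semistable bundles $A$ and $B$ of ranks $r$ and $s$ and degrees $\deg E-a$ and $\deg F-b$, with subspaces of the required dimensions, such that $(A\otimes B)^{\rm par}$ is nonspecial. We have $\mu_{\min}(E)-\mu(A)\ge2g+k$. By Serre duality,
$$H^1\bigl(\mathcal Hom(A,E)(-x_1-\dots-x_k-y)\bigr)=0$$
for every $y\in C$. So the values of a map $A\to E$ can be prescribed at the $x_i$ and at any one further point.

Consider the affine space of maps inducing fixed parabolic isomorphisms at the $x_i$. Its general member is an isomorphism at each point of any given finite set. Embed $A$ in $E$ in this way. Then embed $B$ in $F$ by a map that is an isomorphism along the support of $E/A$. ∎

We turn to the ruled surface. Let $\eta$ be a line bundle of positive degree on $C$ such that
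$$g\ge2q+5,\qquad\text{where } q=|\deg(K_C\otimes\eta^{-1})|.\tag{1.3}$$
Let $S^\circ$ be the total space of $\eta$, and let $\pi:S=S^\circ\cup\Sigma\to C$ be its completion by the section $\Sigma$ at infinity. For $m\ge1$, put
$$\mathcal L_m=\pi^*\eta^m\otimes\mathcal O_S((m-1)\Sigma),\qquad\text{so that}\qquad\pi_*\mathcal L_m=\eta\oplus\eta^2\oplus\dots\oplus\eta^m.$$

**Theorem 1.3.** *Fix $m\ge 1$. Let $F$ be a general bundle on $C$ of given rank $r$ and given determinant, with $\mu(F)\ge3g$. Put $y=\chi(\pi^*F\otimes\mathcal L_m)/r$, and let $n$ be $\lfloor y\rfloor$ or $\lceil y\rceil$. Then there is a set $Z$ of $n$ distinct points of $S^\circ$ such that $\pi^*F\otimes\mathcal L_m\otimes I_Z$ is nonspecial and has $H^2=0$.*

We will show that a general bundle $P$ of the appropriate rank and degree has the form $\pi_*(\mathcal L_m\otimes I_Z)$. This requires a Higgs field on $P$, which the next lemma supplies.

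**Lemma 1.4.** *Let $x\in C$. A general bundle $P$ of any rank $m$ and degree $d$ satisfies $H^1(\mathcal End_0P\otimes\eta(-x))=0$.*

*Proof.* Put $J=K_C\otimes\eta^{-1}(x)$, so $\deg J\le q+1$. By Serre duality and (F3), it suffices to find one $P$ for which every map $P\to P\otimes J$ is scalar.

Choose general line bundles $\xi_1,\dots,\xi_m$ whose degrees add up to $d$ and differ by at most one. For $i\ne j$, the line bundle $\xi_i^{-1}\xi_jJ$ is general of degree at most $q+2\le g-1$. So it has $h^0=0$ and $h^1\ge g-3-q$.

For each nonzero $f\in H^0(J)$, multiplication by $f$ maps $H^1(\xi_1^{-1}\xi_i)$ onto $H^1(\xi_1^{-1}\xi_iJ)$. Also $\dim\mathbb PH^0(J)\le q+1<g-3-q$. Hence for $i\ge2$ a general class $e_i\in H^1(\xi_1^{-1}\xi_i)$ is killed by no nonzero $f$.

Let $P$ be the extension of $\xi_1$ by $\bigoplus_{i\ge2}\xi_i$ with classes $e_i$. A map $P\to P\otimes J$ preserves the subbundle and acts on each $\xi_i$ by a section $f_i\in H^0(J)$. Compatibility with the extension gives $(f_i-f_1)e_i=0$, so all the $f_i$ agree. After subtracting this scalar, we are left with a map $\xi_1\to\bigoplus_{i\ge2}\xi_iJ$, which is zero. ∎

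*Proof of Theorem 1.3.* Put $d=\deg\pi_*\mathcal L_m-n$. A bundle $P$ of rank $m$ and degree $d$ has $\chi(F\otimes P)=r(y-n)$. Therefore $\mu(P)\le g-\mu(F)\le-2g$.

By Theorem 1.1 with $k=0$, the pairs $(F,P)$ of given ranks and degrees with $F\otimes P$ nonspecial form a dense open set. Its projection to the first factor is open and invariant under twisting by $\operatorname{Pic}^0C$. So the projection contains the general bundle of any prescribed determinant. We may thus choose a semistable $P$ that satisfies Lemma 1.4 at a point $x$ and makes $F\otimes P$ nonspecial.

By Lemma 1.4, there is a map $\theta:P\to P\otimes\eta$ with distinct eigenvalues at $x$. Since $\mu(P)\le-2g$, we have $H^1(P^\vee\otimes\eta(-x))=0$. So there is a map $\lambda:P\to\eta$ that is nonzero on every eigenline at $x$.

Let $\widetilde C\subset S^\circ$ be the spectral curve of $\theta$, and write $P=\pi_*\xi$ with $\xi$ a sheaf on $\widetilde C$ [BNR]. The map $\widetilde C\to C$ is finite and flat, with relative dualizing sheaf $\pi^*\eta^{m-1}$. By duality, $\lambda$ corresponds to a map
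$$\xi\longrightarrow\pi^*\eta^m|_{\widetilde C}=\mathcal L_m|_{\widetilde C}.$$
This is an isomorphism over $x$. Every component of $\widetilde C$ meets the fibre over $x$, and $\xi$ has no nonzero subsheaf of finite length. So the map is injective, and its image is cut out by a finite subscheme $Z_0\subset\widetilde C$.

Since $\mathcal O_S(\widetilde C)=\mathcal L_m(\Sigma)$, we obtain
$$0\longrightarrow\mathcal O_S(-\Sigma)\longrightarrow\mathcal L_m\otimes I_{Z_0}\longrightarrow\xi\longrightarrow0 .$$
As $R\pi_*\mathcal O_S(-\Sigma)=0$, it follows that $R\pi_*(\mathcal L_m\otimes I_{Z_0})=P$. Hence $Z_0$ has length $n$, and $\pi^*F\otimes\mathcal L_m\otimes I_{Z_0}$ has the same cohomology as $F\otimes P$. By (F1) we can deform $Z_0$ to $n$ distinct points of $S^\circ$, and semicontinuity completes the proof. ∎

## 2. The principal component and degeneration of the surface

We now construct the component $M^0(v)$ and prove an approximate interpolation theorem for its general member. From here on, constants and bounded sets are independent of the types under consideration, and in particular of their ranks.

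Choose smooth very ample curves $C_1,\dots,C_e$ with the following properties:

- $C_1$ is a multiple of $H$.
- The $C_i$ span $N^1(X)_{\mathbb R}$, and $\mathcal K\setminus\{0\}$ lies in the interior of the cone they generate.
- $g(C_i)\ge2|K_X\cdot C_i|+5$.

The last property is achieved by passing to multiples. It says that $\eta=\mathcal O_{C_i}(C_i)$ satisfies (1.3). For $R>0$, put
$$\mathcal K_R=\Bigl\{\sum t_iC_i\ \Big|\ t_i\ge R\text{ for all }i\Bigr\}.$$
Let $\mathcal B\subset N^1(X)_{\mathbb R}$ be any bounded set. Then $\mathcal K_R+\mathcal B\subset\mathcal K_{R-u}$ for some $u$ depending on $\mathcal B$ and all $R>u$. Moreover $(\mathcal K+\mathcal B)\setminus\mathcal K_R$ is bounded for each $R$.

Fix line bundles $A_1,\dots,A_\rho$ whose classes form a basis of the lattice of numerical classes. Given $v=(r,I,d)$, write $I\equiv rL+\sum a_iA_i$ with $L$ a line bundle and $0\le a_i<r$. Put
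$$L_j=L\otimes\bigotimes_{i:\,a_i\ge j}A_i\qquad(1\le j\le r),$$
and twist $L_r$ by a numerically trivial line bundle so that $\bigotimes L_j=I$. We make this choice once for each $(r,I)$, and set
$$E_v=L_1\oplus\dots\oplus L_r,\qquad a(v)=d-c_2(E_v).$$
At most $\rho+2$ of the $L_j$ are distinct, and the classes $L_j-\nu(v)$ lie in a fixed bounded set $\mathcal B_0$. Hence $\Delta(E_v)$ is bounded, and
$$a(v)/r=\Delta(v)-\Delta(E_v).\tag{2.1}$$
The modifications of $E_v$ of colength $a(v)$ have type $v$.

The next lemma uses the specialization from the proof of [GL, Proposition 1.11].

**Lemma 2.1.** *For each effective divisor $\Gamma$ there is a constant $n(\Gamma)$ with the following property. If $a(v)\ge n(\Gamma)r$, then the general modification $G\subset E_v$ of colength $a(v)$ satisfies $\operatorname{Hom}(G,G\otimes K_X(\Gamma))_0=0$.*

*Proof.* Put $J=K_X(\Gamma)$. Let $h$ be a constant bounding all the numbers $h^0(L_i^{-1}L_jJ)$. Choose disjoint general sets $Y_1,\dots,Y_r$ and $Y_1',\dots,Y_{r-1}'$ of $h$ points each. At $p\in Y_j$, take the quotient $E_v\to L_j|_p$. At $p\in Y_j'$, take a one-dimensional quotient of $(L_j\oplus L_{j+1})|_p$ that is nonzero on both summands. Let $G$ be the kernel of all these quotients.

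A map $G\to G\otimes J$ extends to a map $E_v\to E_v\otimes J$ that preserves the chosen hyperplanes. For $i\ne j$, its component $L_i\to L_jJ$ vanishes on $Y_j$, and so is zero. Its diagonal components $f_j\in H^0(J)$ satisfy $f_j=f_{j+1}$ on $Y_j'$, and so are all equal. Thus the map is scalar.

Further modifications at new points preserve this property. By (F1) and semicontinuity, we may take $n(\Gamma)=2h$. ∎

Put $N_0=n(C_1+\dots+C_e)$, and assume $a(v)\ge N_0r$. The modifications of $E_v$ of colength $a(v)$ form an irreducible family. By Serre duality and (F2), its general member is a smooth point of $\mathfrak T(v)$. So there is a unique irreducible component $\mathfrak M(v)\subset\mathfrak T(v)$ containing the whole family. We call it the *principal component*.

**Proposition 2.2.** *Assume $a(v)\ge N_0r$.*

1. *Let $\Gamma$ be one of the $C_i$, or any smooth curve of genus at least two with $a(v)\ge n(\Gamma)r$. Then restriction to $\Gamma$ maps $\mathfrak M(v)$ dominantly to the stack of bundles of rank $r$ and determinant $I|_\Gamma$.*
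2. *The general member of $\mathfrak M(v)$ is $\mu$-stable, and is locally free if $r\ge2$.*
3. *Every modification of a member of $\mathfrak M(v)$ lies in the principal component of its own type.*

*Proof.* Let $G\subset E_v$ be a general modification of type $v$.

(1) The sheaf $G$ is locally free along $\Gamma$, and $\operatorname{Ext}^2(G,G(-\Gamma))_0=0$ by Lemma 2.1. So $\operatorname{Ext}^1(G,G)_0\to H^1(\mathcal End_0(G|_\Gamma))$ is surjective, and the restriction morphism is smooth at $G$.

(2) By (1), the general member has stable restriction to $C_1$. It is therefore $\mu$-stable.

For local freeness we use the smoothing method of [Ar]. Let $p$ be a singular point of $G$, with maximal ideal $\mathfrak m_p=(x,y)$. Let $\psi:\mathfrak m_pG\to G\otimes K_X$ be any map. Composing $\psi$ with the equation of a member of $|C_1|$ through $p$ gives a map $G\to G\otimes K_X(C_1)$, which is scalar. So $\psi$ is multiplication by a rational 2-form. This form is regular away from $p$, hence everywhere.

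Thus $\operatorname{Hom}(G,G\otimes K_X)\to\operatorname{Hom}(\mathfrak m_pG,G\otimes K_X)$ is surjective. Dually, $\operatorname{Ext}^2(G,\mathfrak m_pG)\to\operatorname{Ext}^2(G,G)$ is injective. It follows that $\operatorname{Ext}^1(G,G)\to\operatorname{Ext}^1(G,G|_p)$ is surjective. The summand $H^1(\mathcal O_X)$ maps to zero, so $\operatorname{Ext}^1(G,G)_0$ also surjects.

Near $p$, the sheaf $G$ is the cokernel of $(x,y,0,\dots,0):\mathcal O\to\mathcal O^{r+1}$. The space $\operatorname{Ext}^1(G,G|_p)=\mathbb C^{r+1}$ records the first order variation of this vector at $p$. Suppose $r\ge2$, and take a general arc through $G$ in $\mathfrak T(v)$, with parameter $t$. Along this arc the third entry becomes $t$ times a unit, at every singular point. So the nearby sheaves are locally free.

(3) By (F1), it suffices to treat simple modifications, say of colength $n$. The pairs consisting of a member of $\mathfrak M(v)$ and such a modification form a stack that is smooth over $\mathfrak M(v)$ with irreducible fibres. This stack is therefore irreducible. The resulting family of sheaves contains a general modification of $E_v$ of colength $a(v)+n$, and that sheaf lies only on the principal component. So the whole family lies on the principal component. ∎

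The $\mu$-stable members of $\mathfrak M(v)$ are dense in a component $M^0(v)$ of $M(v)$. By (F2), this component is generically smooth of the expected dimension.

For a sheaf $F$ of rank $r$, write $x(F)=\chi(F)/r$.

**Definition 2.3.** A torsion free sheaf $F$ has *defect at most $c$* if a general set $Z$ of $n$ points satisfies
$$H^1(F\otimes I_Z)=0\ \text{ when }n\le x(F)-c,\qquad H^0(F\otimes I_Z)=0\ \text{ when }n\ge x(F)+c.$$

**Theorem 2.4.** *There are constants $R_0$ and $c\in\mathbb N$ with the following property. Let $a(v)=N_0r$, and let $M$ be a line bundle with $\nu(v)+M\in\mathcal K_{R_0}$. Then $V\otimes M$ has defect at most $c$ for general $V\in\mathfrak M(v)$.*

*Proof.* It suffices to find finite sets $Z^-$ and $Z^+$ in the locally free locus of $F=V\otimes M$ such that
$$H^1(F\otimes I_{Z^-})=0,\quad|Z^-|\ge x(F)-c;\qquad H^0(F\otimes I_{Z^+})=0,\quad|Z^+|\le x(F)+c.\tag{2.2}$$
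Indeed, the first vanishing passes to subsets, the second passes to larger sets, and both pass to general sets of the same size.

Choose $R_0$ so large that the following two conditions hold:

- Every line bundle with class in $\mathcal K_{R_0}+\mathcal B_0$ has $H^1=H^2=0$ and $h^0\ge N_0$.
- $D\cdot C_i\ge3g(C_i)$ for all $D\in\mathcal K_{R_0}$ and all $i$.

The first is possible by Kodaira vanishing and Riemann–Roch. Write
$$M=M_0\Bigl(\sum m_iC_i\Bigr),\qquad\nu(v)+M_0=\sum t_iC_i,$$
with integers $m_i\ge0$ and $R_0\le t_i\le R_0+1$. The numbers $h^0(L_j\otimes M_0)$ are then bounded by an integer constant $c_0$.

We begin with $M_0$. Let $G=E_v\otimes I_Y$, where $Y$ is a general set of $N_0$ points. Then $G\in\mathfrak M(v)$. General points impose independent conditions on the sections of a line bundle, so $H^1(G\otimes M_0)=0$. Also $c_0$ general points kill $H^0(G\otimes M_0)$, and $0\le x(G\otimes M_0)\le c_0$. By semicontinuity, $V\otimes M_0$ satisfies (2.2) with constant $c_0$ for general $V$, taking $Z^-=\emptyset$.

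We now add the divisors $m_iC_i$ one at a time. We claim that each step increases the constant by at most one, however large $m_i$ is. The theorem then follows with $c=c_0+e$.

Let $F$ be the twist of $V$ reached so far. Let $C=C_i$ and $m=m_i\ge1$. We may assume that $Z^\pm$ avoid $C$. By Proposition 2.2(1), $F_C=F|_C$ is general of its rank and determinant, and $\mu(F_C)\ge3g(C)$. So Theorem 1.3 applies with $\eta=\mathcal O_C(C)$ and
$$y=\frac1r\sum_{j=1}^m\chi(F_C\otimes\eta^j)=x(F(mC))-x(F).$$
It provides sets $T^-,T^+\subset S^\circ$ of $\lfloor y\rfloor$ and $\lceil y\rceil$ points with
$$H^1(\pi^*F_C\otimes\mathcal L_m\otimes I_{T^-})=0,\qquad H^0(\pi^*F_C\otimes\mathcal L_m\otimes I_{T^+})=0.\tag{2.3}$$

Let $\mathcal X$ be the blow-up of $X\times\mathbb A^1$ along $C\times\{0\}$, with projection $p_X:\mathcal X\to X$. Its fibre over $0$ is $X\cup S$, where $C\subset X$ is glued to $\Sigma\subset S$. The proper transform $\mathcal C$ of $C\times\mathbb A^1$ misses the component $X$ and meets $S$ in the zero section. Hence $\mathcal F=p_X^*F\otimes\mathcal O(m\mathcal C)$ restricts to $F(mC)$ on the general fibre, to $F$ on $X$, and to $\pi^*F_C\otimes\mathcal L_m(\Sigma)$ on $S$.

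The points of $Z^\pm\cup T^\pm$ are smooth points of the special fibre. After an étale base change, they extend to disjoint sections $\mathcal Z^\pm$. The sheaf $\mathcal F\otimes I_{\mathcal Z^\pm}$ is flat over the base, and its special fibre $\mathcal F_0^\pm$ fits into
$$0\longrightarrow\pi^*F_C\otimes\mathcal L_m\otimes I_{T^\pm}\longrightarrow\mathcal F_0^\pm\longrightarrow F\otimes I_{Z^\pm}\longrightarrow0 .$$
By (2.2) and (2.3), we get $H^1(\mathcal F_0^-)=0$ and $H^0(\mathcal F_0^+)=0$. The same vanishings hold on a nearby fibre. This is (2.2) for $F(mC)$, with the constant increased by one. ∎

## 3. Main theorems

We first remove the defect left by Theorem 2.4, for sufficiently positive slopes. The remaining slopes form a bounded set and will be treated directly.

Let $v$ and $w$ be types of ranks $r,s\ge1$. Put
$$D=\nu(v)+\nu(w),\qquad\alpha=\frac{a(v)}r,\qquad\beta=\frac{a(w)}s,\qquad p=\frac{\chi(E_v\otimes E_w)}{rs}.$$
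For sheaves $V$ and $W$ of these types, $\chi(V\otimes W)=rs(p-\alpha-\beta)$.

**Theorem 3.1.** *There are constants $R$ and $N_1\ge N_0$ such that, if $D\in\mathcal K_R$ and $\alpha,\beta\ge N_1$, then the general pair $(V,W)\in\mathfrak M(v)\times\mathfrak M(w)$ has $V\otimes W$ nonspecial and $H^2(V\otimes W)=0$.*

The essential case is the one in which $\chi(V\otimes W)$ is close to zero.

**Proposition 3.2.** *There are constants $R$ and $N_1\ge N_0$ with the following property. Suppose that*
$$D\in\mathcal K_R,\qquad N_1\le\alpha\le\frac p2+1,\qquad|\alpha+\beta-p|\le1.$$
*Then there are a sheaf $V\in\mathfrak M(v)$ and a modification $W\subset E_w$ of type $w$, with disjoint singular sets, such that $V\otimes W$ is nonspecial and $H^2(V\otimes W)=0$.*

The next lemma describes what happens to the deficient points when they approach a curve. Limits are taken in the classical topology.

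**Lemma 3.3.** *Let $F$ be a torsion free sheaf on $X$ that is locally free along a curve $C$, and let $x_1,\dots,x_k\in C$. Let $U^0\subset H^0(F)$ be a space of sections vanishing along $C$. Assume that for general $z\in X^k$ the evaluation $U^0\to\bigoplus F|_{z_i}$ is injective, with image $\Lambda(z)$.*

*Then any dense open subset of $X^k$ contains a sequence of points $z$ tending to $(x_1,\dots,x_k)$, along which $\Lambda(z)$ tends to a subspace of the form $\bigoplus\Lambda_i$ with $\Lambda_i\subset F|_{x_i}$.*

*Proof.* Shrink the given open set so that the evaluation is injective on it. Let $\Omega$ be the closure of the set of pairs $(z,\Lambda(z))$ in the Grassmann bundle. Let $\Lambda^{(j)}$ denote the image of $U^0$ in $\bigoplus_{i\le j}F|_{z_i}$.

We claim that for general $(z_1,\dots,z_j)$, the set $\Omega$ contains a point over $(z_1,\dots,z_j,x_{j+1},\dots,x_k)$ of the form
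$$\Lambda^{(j)}\oplus\Lambda_{j+1}\oplus\dots\oplus\Lambda_k .$$
This is clear for $j=k$, and the case $j=0$ is the lemma.

Assume the claim for $j$. Fix general $z_1,\dots,z_{j-1}$, and let $z_j$ tend to $x_j$ through general points. After passing to a subsequence, all the summands converge. The limit of $\Lambda^{(j)}$ projects into $\Lambda^{(j-1)}$. It also contains $\Lambda^{(j-1)}\oplus0$, because the value at $z_j$ of each section in $U^0$ tends to zero. So the limit equals $\Lambda^{(j-1)}\oplus\Lambda_j$ for some $\Lambda_j\subset F|_{x_j}$. This proves the claim for $j-1$. ∎

*Proof of Proposition 3.2.* Let $C=C_1$, of genus $g$, and let $c$ be as in Theorem 2.4. Write $E_w=\bigoplus_{j=1}^tM_j^{\oplus s_j}$ with the $M_j$ distinct line bundles, so $t\le\rho+2$. Put $W_C=E_w|_C$. There is an integer constant $e_0\ge0$ bounding $\mu(W_C)-\mu_{\min}(W_C)$. Set
$$k=2c+1,\qquad N_2=2g+(\rho+2)k+e_0,\qquad N_1=N_0+N_2+1.$$

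Let $v_0$ be the type with the rank and determinant of $v$ and with $a(v_0)=N_0r$. Take $V_0\in\mathfrak M(v_0)$ general, and put $V_C=V_0|_C$. Then $V_C$ is stable. For $R$ large, the following hold for each $j$:

- $V_0\otimes M_j(-C)$ has defect at most $c$, by Theorem 2.4.
- $H^1(V_C\otimes M_j)=0$, by stability.
- $H^2(V_0\otimes M_j)=0$, by semicontinuity from modifications of $E_v$.

We first distribute the points. Put
$$x_j=x(V_0\otimes M_j(-C)),\qquad n_j=\lfloor x_j\rfloor-c.$$
Define integers $n_0\ge0$, $a_1$ and $b_1$ by
$$a(v)=(N_0+n_0)r+a_1,\qquad N_2r\le a_1<(N_2+1)r,$$
$$a(w)=\sum_js_j(n_j-n_0+k)+b_1.$$

We claim that for $R$ large,
$$n_j\ge n_0\ \text{ for all }j,\qquad b_1\ge N_2s.\tag{3.1}$$
By (0.1), $|x_j-p|$ is at most a constant times $D\cdot H$. On the cone generated by the $C_i$, the number $p$ grows at least like a positive multiple of $(D\cdot H)^2$. Since $n_0\le\alpha\le p/2+1$, the first inequality follows. For the second, restriction to $C$ gives
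$$\frac1s\sum_js_jx_j=p-N_0-(D\cdot C+1-g).$$
Using $n_j\le x_j-c$ and $N_0+n_0>\alpha-N_2-1$, we obtain
$$\frac{b_1}s\ \ge\ (\alpha+\beta-p)+D\cdot C-N_2-g+c-k .$$
The right side exceeds $N_2$ for $R$ large. This proves (3.1).

Choose a general sequence of points of $X\setminus C$, and let $Y_n$ be the set of its first $n$ terms. Put
$$F_j=V_0\otimes M_j\otimes I_{Y_{n_j}},\qquad U_j=H^0(F_j),\qquad U_j^0=H^0(F_j(-C)).$$
The bound on the defect gives $H^1(F_j(-C))=0$. Hence $H^1(F_j)=0$, and
$$0\longrightarrow U_j^0\longrightarrow U_j\longrightarrow H^0(V_C\otimes M_j)\longrightarrow0\tag{3.2}$$
is exact. Since $n_j+k\ge x_j+c$, the same bound shows that $U_j^0$ injects into $\bigoplus_{i=1}^kF_j|_{z_{ji}}$ for general $z_j=(z_{j1},\dots,z_{jk})$.

Choose $tk$ distinct points $x_{ji}\in C$, and apply Lemma 3.3 for each $j$. We obtain a sequence of general configurations $z=(z_{ji})$ tending to $(x_{ji})$. Along it, the image $\Lambda_j(z_j)$ of $U_j^0$ tends to
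$$\bigoplus_i\Lambda_{ji}\otimes M_j|_{x_{ji}},\qquad\text{with }\Lambda_{ji}\subset V_C|_{x_{ji}}.$$

Give $V_C$ the parabolic structure defined by the $\Lambda_{ji}$. Give $W_C$ the parabolic structure whose subspace at $x_{ji}$ is the kernel of the projection onto $M_j^{\oplus s_j}$. By (3.1) and Corollary 1.2, there are subsheaves $A\subset V_C$ and $B\subset W_C$ of colengths $a_1$ and $b_1$ such that $(A\otimes B)^{\rm par}$ is nonspecial. The supports of $V_C/A$ and $W_C/B$ are disjoint from each other and from the $x_{ji}$. Put $T=(V_C\otimes W_C)/(A\otimes B)$.

For $z$ in our sequence, define
$$V=\ker\bigl(V_0\otimes I_{Y_{n_0}}\to V_C/A\bigr),$$
$$W=\ker\Bigl(\bigoplus_j\bigl(M_j\otimes I_{(Y_{n_j}\setminus Y_{n_0})\cup z_j}\bigr)^{\oplus s_j}\to W_C/B\Bigr).$$
These sheaves have types $v$ and $w$, and their singular sets are disjoint. By Proposition 2.2(3), $V\in\mathfrak M(v)$. There is an exact sequence
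$$0\longrightarrow V\otimes W\longrightarrow\bigoplus_jF_j^{\oplus s_j}\longrightarrow\bigoplus_{j,i}(F_j|_{z_{ji}})^{\oplus s_j}\oplus T\longrightarrow0 .$$
So $H^2(V\otimes W)=0$. Moreover $H^0(V\otimes W)$ and $H^1(V\otimes W)$ are the kernel and cokernel of the induced map on $\bigoplus U_j^{\oplus s_j}$.

That map is injective on $\bigoplus(U_j^0)^{\oplus s_j}$, and it sends this subspace to zero in $T$. Dividing out by the subspace and its image, and using (3.2), we find that $H^0(V\otimes W)$ and $H^1(V\otimes W)$ are the kernel and cokernel of
$$\Phi_z:\ H^0(V_C\otimes W_C)\longrightarrow\bigoplus_j\Bigl(\bigl(\textstyle\bigoplus_iF_j|_{z_{ji}}\bigr)/\Lambda_j(z_j)\Bigr)^{\oplus s_j}\oplus T .$$

Fix linear splittings of (3.2). Then along our sequence $\Phi_z$ converges to the natural map
$$\Phi:\ H^0(V_C\otimes W_C)\longrightarrow\bigoplus_{j,i}(V_C|_{x_{ji}}/\Lambda_{ji})\otimes M_j^{\oplus s_j}|_{x_{ji}}\ \oplus\ T .$$
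Since $H^1(V_C\otimes W_C)=0$, the kernel and cokernel of $\Phi$ are $H^0$ and $H^1$ of $(A\otimes B)^{\rm par}$. So $\Phi$ has maximal rank. Hence $\Phi_z$ has maximal rank for $z$ far enough along the sequence, and $V\otimes W$ is nonspecial. ∎

*Proof of Theorem 3.1.* Take $R$ and $N_1$ from Proposition 3.2, and enlarge $R$ so that $p\ge2N_1$. By symmetry, assume $\alpha\le\beta$. By semicontinuity, it suffices to find one suitable pair in $\mathfrak M(v)\times\mathfrak M(w)$.

Suppose first that $\alpha+\beta\le p$. Then $\alpha\le p/2$. Increase $c_2(w)$ to obtain a type $w'$ with $p-1<\alpha+\beta'\le p$. Proposition 3.2 gives $V$ and $W'\subset E_w$ with $H^1(V\otimes W')=H^2(V\otimes W')=0$. Choose $W$ of type $w$ with $W'\subset W\subset E_w$. Then $V\otimes W'$ has finite colength in $V\otimes W$, so $H^1(V\otimes W)=H^2(V\otimes W)=0$.

Suppose next that $\alpha+\beta>p$. Put $\alpha'=\min(\alpha,\lceil p/2\rceil)$. Let $\beta'$ be the least element of $\frac1s\mathbb Z$ with $\alpha'+\beta'\ge p$. Then $\beta'\le\beta$. Proposition 3.2 applies to the corresponding types and gives $V'$ and $W'$ with $H^0(V'\otimes W')=H^2(V'\otimes W')=0$. Modify $V'$ and $W'$ at new general points to reach the types $v$ and $w$. Both vanishings persist. The new sheaves lie in the principal components, by Proposition 2.2(3) and the definition of $\mathfrak M(w)$. ∎

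*Proof of Theorem 0.1.* Part (1) follows from (2.1) and Proposition 2.2. For later use, we prove part (2) under the weaker hypothesis $D\in\mathcal K\cup(K_X+\mathcal K)$.

The set $\mathcal D=(\mathcal K\cup(K_X+\mathcal K))\setminus\mathcal K_R$ is bounded. So we can choose a smooth very ample curve $\Gamma$, of genus $\gamma\ge2$, such that for all $D\in\mathcal D$,
$$D\cdot\Gamma+2\le\gamma-1,\qquad(K_X-D)\cdot\Gamma+2\le\gamma-1.\tag{3.3}$$
By (2.1), there is a constant $N$ such that $\Delta(v)\ge N$ implies $a(v)/r\ge\max(N_1,n(\Gamma))$. If $D\in\mathcal K_R$, Theorem 3.1 gives the result.

Now let $D\in\mathcal D$. On $\Gamma$, consider sums of line bundles $\bigoplus\xi_i$ and $\bigoplus\zeta_j$ with the ranks and determinants of $v|_\Gamma$ and $w|_\Gamma$. Choose the degree of each summand within one of the slope of its sum. Since $r\ge2$, every $\xi_i$ can be taken general in its component of $\operatorname{Pic}\Gamma$. By (3.3), neither $\xi_i\zeta_j$ nor $(\xi_i\zeta_j)^{-1}\otimes K_X|_\Gamma$ has a nonzero section. By (F3) and Proposition 2.2(1), the general pair $(V,W)$ therefore satisfies
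$$H^0(\Gamma,V\otimes W)=H^0(\Gamma,V^\vee\otimes W^\vee\otimes K_X)=0.$$

Since $\mathcal O_\Gamma(\Gamma)$ has a nonzero section, these vanishings persist after twisting by $\mathcal O(-j\Gamma)$ for any $j\ge0$. So a section on $X$ of $V\otimes W^{\vee\vee}$, or of $V^\vee\otimes W^\vee\otimes K_X$, vanishes to infinite order along $\Gamma$, and is zero. By Serre duality, $H^0(V\otimes W)=H^2(V\otimes W)=0$. This completes the proof. ∎

*Proof of Theorem 0.2.* If $D\in\mathcal K$, apply Theorem 0.1. If $D\in-\mathcal K$, consider the types $v^\vee$ and $w^\vee\otimes K_X$. They have the same discriminants as $v$ and $w$, and their total slope $K_X-D$ lies in $K_X+\mathcal K$. The preceding proof gives $\mu$-stable unobstructed bundles $V'$ and $W'$ of these types with $V'\otimes W'$ nonspecial. Put $V=V'^\vee$ and $W=W'^\vee\otimes K_X$. Then $V\otimes W$ is Serre dual to $V'\otimes W'$, and so is nonspecial. The last assertion follows by semicontinuity. ∎

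*Proof of Theorem 0.3.* If $\rho=1$, take $\mathcal K=\mathbb R_{\ge0}H$. Then $\mathcal K\cup(-\mathcal K)=N^1(X)_{\mathbb R}$. On $\mathbb P^2$, every nonempty $M(v)$ is irreducible [DL]. On a K3 surface of Picard number one, $M(v)$ is irreducible whenever the Mukai vector has positive square, that is, whenever $\Delta(v)>1$; see [Yo] for primitive vectors and [KLS, Theorem 4.4] for their multiples. Now apply Theorem 0.2. ∎

**Remark 3.4.** The ample cone cannot be replaced by the big cone. Let $X$ be the blow-up of a surface at a point, with exceptional curve $\Gamma$, and let $A$ be the pullback of an ample class. Let $V$ and $W$ be any $\mu$-stable bundles of fixed discriminants and total slope $tA+2\Gamma$.

Then $\chi((V\otimes W)|_\Gamma)=-rs$, so $H^1((V\otimes W)|_\Gamma)\ne0$. For large $t$, stability gives $H^2(V\otimes W(-\Gamma))=H^2(V\otimes W)=0$. Hence $H^1(V\otimes W)\neq0$. On the other hand, $\chi(V\otimes W)>0$ for large $t$ by (0.1), so $H^0(V\otimes W)\ne0$ as well.
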